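# Top-Tau Yukawa Unification and Biased Shifted Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a supersymmetric Pati-Salam model in which one SU(4) sextet and two gauge singlets correct the $b$-quark mass and support shifted hybrid inflation through renormalizable terms. These 8 chiral components replace the 210 of the original model of Yukawa quasi-unification, and the gauge couplings stay perturbative up to the Planck scale. The third family obeys $h_t:h_b:h_\tau=1:\cos\vartheta:1$. This condition meets published regions of the constrained minimal supersymmetric standard model with $\mu>0$ which exclude the original one-parameter condition. A soft breaking of the R symmetry gives the inflationary path a classical slope and selects the final vacuum. This slope implies $1-3/(2N_*)<n_s<1-4/(3N_*)$ for $N_*$ e-foldings, independently of the couplings. We bound the radiative and supergravity corrections analytically for a canonical Kähler potential. If they add at most 30% to the slope, as in our explicit examples, then $0.967<n_s<0.978$.

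## 1. Introduction

The constrained minimal supersymmetric standard model (CMSSM) has universal soft supersymmetry (SUSY) breaking terms at the grand unified theory (GUT) scale $M_{\rm GUT}$. Its simplest embedding in the Pati-Salam group $G_{\rm PS}={\rm SU(4)}_c\times{\rm SU(2)}_L\times{\rm SU(2)}_R$ implies Yukawa unification (YU), $h_t=h_b=h_\tau$, and makes the $b$-quark too heavy for $\mu>0$. The model reviewed by Lazarides and Pallis [1], and built in Refs. [2,3], cures this with two $({\bf 15,2,2})$ and two $({\bf 15,1,3})$ Higgs superfields. It gives the Yukawa quasi-unification condition (YQUC)

$$h_t:h_b:h_\tau=(1+c):(1-c):(1+3c).\tag{1}$$

It also realizes shifted hybrid inflation [4], which avoids monopoles, with a renormalizable superpotential.

This model now faces three difficulties. First, the CMSSM with Eq. (1) is excluded by the cold dark matter (CDM) bound combined with $B_s\to\mu^+\mu^-$ [5]. Its successor [5,6] has 30 more chiral components and five real parameters in the YQUC, so it predicts no relation among the Yukawa couplings. A recent CMSSM analysis finds YU within 10% only for $\mu<0$ [7]. Second, the large representations produce a Landau pole at about $5M_{\rm GUT}$. Third, the spectral index found in Ref. [1] is $n_s\simeq0.98$ in global SUSY and $0.99$ in supergravity (SUGRA), where a special Kähler potential is needed. Cosmic microwave background (CMB) data combined with baryon acoustic oscillations now give

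$$n_s=0.9743\pm0.0034\ \ [8],\qquad n_s=0.9728\pm0.0029\ \ [9],\tag{2}$$

while the CMB alone gives $0.9682\pm0.0032$ [9].

Several ways of lowering $n_s$ in SUSY hybrid inflation are known. One can adjust a quartic term in the Kähler potential [10], add a second stage of inflation [11], or use a non-minimal coupling to gravity, as in a recent shifted Pati-Salam model [12]. With a canonical Kähler potential, one can balance the radiative slope against a soft SUSY breaking term [13]. The index then ranges over $0.96$–$0.98$ and, in the minimal model, the symmetry breaking scale is of order $10^{15}$ GeV. The shifted version of this scheme [14] uses a non-renormalizable superpotential.

We address the three difficulties with a much smaller model. A sextet of matter lowers $h_b$ and preserves $h_t=h_\tau$. A superpotential term linear in the waterfall field drives inflation. To our knowledge, this is the first single-stage shifted scenario that reaches Eq. (2) with renormalizable terms, a canonical Kähler potential and $G_{\rm PS}$ broken at $M_{\rm GUT}$. It needs no cancellation between contributions to the slope.

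Both ingredients have precedents. Mixing with vector-like matter is a familiar way of changing GUT mass relations [15]. A displaced waterfall field generates the slope in mutated [16] and smooth [17] hybrid inflation, and our potential approaches that of Ref. [16] far from the critical point. A linear bias has been used to remove defects from non-SUSY hybrid models [18]. Planck-suppressed R violation in SUSY hybrid inflation was studied in Ref. [19].

We define the model in Sec. 2, derive its YQUC in Sec. 3 and compare this with existing CMSSM results in Sec. 4. Inflation is analyzed in Sec. 5, and explicit parameters are given in Sec. 6. Sec. 7 contains our conclusions.

## 2. The SUSY GUT Model

We start, as does Ref. [1], from the minimal model of Ref. [4]. The matter superfields $F_i,F^c_i$ couple to the bidoublet $h$. The neutrino-like components of $H^c,\bar H^c$ break $G_{\rm PS}$ to the standard model (SM) group. Their $d^c$-like components become heavy through $GH^cH^c$ and $G\bar H^c\bar H^c$ [20]. The singlets $N,\bar N$ generate $\mu$ by breaking a Peccei-Quinn (PQ) symmetry. We add the three superfields at the bottom of Table 1.

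**Table 1.** Superfields and charges. The superpotential has $R=1$.

| Superfield | $G_{\rm PS}$ | $R$ | $PQ$ | Matter parity |
|---|---|---|---|---|
| $F_i$ | $(4,2,1)$ | 1/2 | −1 | − |
| $F^c_i$ | $(\bar4,1,2)$ | 1/2 | 0 | − |
| $h$ | $(1,2,2)$ | 0 | 1 | + |
| $H^c,\ \bar H^c$ | $(\bar4,1,2),\ (4,1,2)$ | 0 | 0 | + |
| $S$ | $(1,1,1)$ | 1 | 0 | + |
| $G$ | $(6,1,1)$ | 1 | 0 | + |
| $N,\ \bar N$ | $(1,1,1)$ | 1/2, 0 | −1, 1 | + |
| $\Psi$ (extra) | $(6,1,1)$ | 1/2 | 0 | − |
| $\phi,\ \bar\phi$ (extra) | $(1,1,1)$ | 0, 1 | 0 | + |

We keep only the third family. The renormalizable terms containing $\Psi$ are then

$$W_\Psi=\tfrac12(M_6+y'\phi)\Psi^2+y_\Psi\Psi F_3^cH^c.\tag{3}$$

Each of $S$ and $\bar\phi$ can multiply any linear combination of $1$, $\phi$, $\phi^2$ and $H^c\bar H^c$. We rotate them unitarily into fields $X,Y$ such that only $Y$ couples to $H^c\bar H^c$. The polynomial multiplying $X$ generically has two distinct zeros $\phi_0\pm\Delta_0$. With $\chi=\phi-\phi_0$, we take

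$$W=\beta X(\Delta_0^2-\chi^2)+Y\left[\lambda H^c\bar H^c-P(\chi)\right]+\mu_R^2(\chi-\Delta_0),\tag{4}$$

where $P$ is a polynomial of degree at most two.

The first two terms are the general renormalizable R-symmetric superpotential of these fields. The same rotation brings the SM singlet superpotential of Refs. [1,3] to this form. The last term breaks the R symmetry softly, through the operator of lowest dimension. Its smallness and the absence of other R-violating terms are protected by the non-renormalization theorem.

Rephasings make $\beta,\Delta_0,\lambda$ and $\mu_R^2$ positive. We take $\lambda\sim1$ and assume

$$|P(\chi)|\sim\lambda M_{\rm GUT}^2\gg\beta\Delta_0^2\quad\text{for}\quad|\chi|\le\sqrt2\Delta_0.\tag{5}$$

There are two SUSY vacua,

$$\chi=\pm\Delta_0,\quad X=\pm\frac{\mu_R^2}{2\beta\Delta_0},\quad Y=0,\quad\lambda H^c\bar H^c=P(\pm\Delta_0).\tag{6}$$

We identify ours with the upper sign and set $v_0=|\langle H^c\rangle|\simeq M_{\rm GUT}$. The constant in Eq. (4) makes $W$ vanish there, which is the usual tuning of the cosmological constant. In SUGRA the other vacuum has negative energy, but a SUSY Minkowski vacuum does not decay into it [21].

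Of the 16 components of $H^c,\bar H^c$, nine join massive vector multiplets, six pair with $G$ and one pairs with $Y$. For couplings of order unity, all SM non-singlets beyond the MSSM have masses of order $M_{\rm GUT}$.

Above $M_{\rm GUT}$, the one-loop gauge coefficients are

$$b_4=-12+6+2+1+1=-2,\quad b_L=-6+6+1=1,\quad b_R=-6+6+1+4=5.\tag{7}$$

The superfields of Ref. [1] give $(53,31,95)$ instead. For $\alpha_{\rm GUT}^{-1}\simeq25$, the ${\rm SU(2)}_R$ coupling of that model diverges at $e^{50\pi/95}M_{\rm GUT}\simeq5M_{\rm GUT}$. Here $\alpha_R^{-1}\simeq21$ even at the reduced Planck scale $m_{\rm P}\simeq2.44\times10^{18}$ GeV.

## 3. The Yukawa Quasi-Unification Condition

The sextet consists of an antitriplet $g^c$, with the SM quantum numbers of $b^c$, and its conjugate $\bar g^c$. The product $F_3^cH^c$ in Eq. (3) is antisymmetric in both its ${\rm SU(4)}_c$ and its ${\rm SU(2)}_R$ indices. Since $\langle H^c\rangle$ is leptonic and of up type, it selects the colored, down-type component $b_0^c$ of $F^c_3$. Absorbing normalization factors in the couplings, we obtain

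$$W_\Psi\supset\bar g^c\left(M_\Psi g^c+y_\Psi v_0b_0^c\right),\qquad M_\Psi=M_6+y'\langle\phi\rangle.\tag{8}$$

We remove the phases and define $\tan\vartheta=|y_\Psi v_0/M_\Psi|$. The heavy and light antitriplets are

$$B^c=\cos\vartheta\,g^c+\sin\vartheta\,b_0^c,\qquad b^c=\cos\vartheta\,b_0^c-\sin\vartheta\,g^c.\tag{9}$$

No other matter field mixes with $\Psi$, and the electroweak doublets lie entirely in $h$. Inserting $b_0^c=\cos\vartheta\,b^c+\sin\vartheta\,B^c$ in $y_{33}F_3hF_3^c$ gives, at tree level,

$$h_t:h_b:h_\tau=1:\cos\vartheta:1.\tag{10}$$

This holds for arbitrary complex couplings, whereas Eq. (1) has one parameter only if $c$ is assumed real. The correction can only lower $h_b$, which is the direction required for $\mu>0$.

## 4. The Resulting CMSSM

Below $M_{\rm GUT}$ we recover the MSSM, apart from SM singlets. The field $b^c$ is a unitary mixture of fields with equal soft masses, and decoupling the heavy sector in minimal SUGRA preserves universality [22]. Any CMSSM solution which satisfies Eq. (10) is therefore a solution of our model.

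Karagiannakis, Lazarides and Pallis scanned the CMSSM with $\mu>0$, treating $\tan\beta$ as free and extracting the Yukawa ratios from the fermion masses. They imposed $122\lesssim m_h/{\rm GeV}\lesssim128.5$, $\Omega_{\rm LSP}h^2\lesssim0.125$ and ${\rm BR}(B_s\to\mu^+\mu^-)\lesssim4.2\times10^{-9}$. They also applied the $b\to s\gamma$, $B_u\to\tau\nu$, sparticle and LUX limits. Two regions survive, in which the ratios at $M_{\rm GUT}$ span (Eq. (4.1) of Ref. [6])

$$0.98\lesssim h_t/h_\tau\lesssim1.29,\quad0.60\lesssim h_b/h_\tau\lesssim0.65\quad\text{(coannihilation)},\tag{11}$$

$$1.00\lesssim h_t/h_\tau\lesssim1.50,\quad0.75\lesssim h_b/h_\tau\lesssim0.79\quad\text{(focus point)}.\tag{12}$$

These ranges have the following consequences:

- Eq. (1) implies $h_b/h_\tau=2h_t/h_\tau-1$. This is at least $0.96$ in both regions, so neither is compatible with it.
- Eq. (10) crosses the first region, with $1.17\lesssim\tan\vartheta\lesssim1.33$.
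- Eq. (10) reaches the edge of the second region, with $0.78\lesssim\tan\vartheta\lesssim0.88$. That scan was stopped at $\tan\beta=50$ for numerical reasons.

A one-parameter YQUC thus passes the tests that eliminated Eq. (1), and it does so for $M_\Psi\sim y_\Psi v_0$. This conclusion rests on the data used in Ref. [6]. The $B_s\to\mu^+\mu^-$ and direct detection limits have since tightened, and we have not repeated the scan.

If $h_t>h_\tau$ should be required, one can add matter bidoublets $L,\bar L$ with $R=1/2$, $PQ=\pm1$ and couplings $L\bar L$, $LF_3H^c$. Only the lepton doublet mixes with them, and Eq. (10) becomes $1:\cos\vartheta:\cos\vartheta'$. With 16 extra components in all, this covers every point of both regions with $h_t\ge h_\tau$.

## 5. The Inflationary Scenario

From now on we set $m_{\rm P}=1$.

### 5.1. The Shifted Inflationary Path

The SM non-singlet components of $H^c,\bar H^c$ are superheavy along the path and remain zero. Eq. (4) gives

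$$V=\beta^2|\Delta_0^2-\chi^2|^2+|\lambda H^c\bar H^c-P|^2+|\mu_R^2-2\beta X\chi-P'Y|^2+2\lambda^2v^2|Y|^2,\tag{13}$$

where $|H^c|=|\bar H^c|=v$ by D-flatness. Minimizing over $Y$ turns the last two terms into

$$\frac{|\mu_R^2-2\beta X\chi|^2}{Z},\qquad Z=1+\frac{|P'|^2}{2\lambda^2v^2}.\tag{14}$$

On the path, $\chi$ will be of first order in $\mu_R^2$. To second order we may therefore set $\lambda H^c\bar H^c=P$ and evaluate $Z$, which is of order unity, at $\chi=0$. We define

$$\Delta=\sqrt Z\Delta_0,\quad\kappa=\frac\beta Z,\quad V_0=\kappa^2\Delta^4,\quad\epsilon=\frac{\mu_R^2}{\sqrt{ZV_0}},\tag{15}$$

and write $X=\sigma e^{i\theta}/\sqrt2$, $x=\sigma/\Delta$ and $\chi/\Delta_0=z=z_1+iz_2$. Then

$$\begin{aligned}\frac V{V_0}&=|1-z^2|^2+|\epsilon-\sqrt2xe^{i\theta}z|^2\\&=1+\epsilon^2+2(x^2-1)z_1^2+2(x^2+1)z_2^2-2\sqrt2\epsilon x(z_1\cos\theta-z_2\sin\theta)+|z|^4.\end{aligned}\tag{16}$$

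For $\epsilon=0$, this is the flat shifted path of Ref. [3], with critical point $\sigma=\Delta$. For $0<\epsilon\ll1$ and $x>1$, we drop $|z|^4$ and find the minimum

$$z_1=\frac{\epsilon x\cos\theta}{\sqrt2(x^2-1)},\qquad z_2=-\frac{\epsilon x\sin\theta}{\sqrt2(x^2+1)}.\tag{17}$$

There $V=V_0(1+U)$, with

$$U=-\epsilon^2\left(\frac{\cos^2\theta}{x^2-1}-\frac{\sin^2\theta}{x^2+1}\right).\tag{18}$$

The phase has a minimum at $\theta=0$, and we assume that our part of the universe inflates along this valley. The trajectory is straight, so phase fluctuations do not source the curvature perturbation at linear order. With $u=x^2-1$, the potential and its slope are

$$U=-\frac{\epsilon^2}u,\qquad s\equiv\frac{dU}{d\sigma}=\frac{2\epsilon^2x}{\Delta u^2},\qquad s'=-\frac{2\epsilon^2(3u+4)}{\Delta^2u^3}.\tag{19}$$

Primes now denote derivatives with respect to $\sigma$.

These approximations hold throughout slow roll. Indeed, $|s'|\le1$ implies $z_1^2/u<\Delta^2/12\ll1$, so the quartic term is negligible. The lighter waterfall scalar has mass squared $2\kappa^2\Delta^2u=(6u/\Delta^2)H^2$, where $H$ is the Hubble rate. In the examples of Sec. 6 this exceeds $10^4H^2$, so $\chi$ follows Eq. (17) adiabatically. Its displacement exceeds $100H$ from horizon exit onward.

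The bias also fixes the outcome of the waterfall. For $\epsilon=0$, fluctuations can send different regions to different vacua in Eq. (6) and so create domain walls. For $\epsilon>0$, the slow-roll energy density is $V_0(1-\epsilon^2/u+s^2/6)$. This is below $V_0$, because Eq. (19) gives $s^2/6<|s'|\epsilon^2/(9u)$, and it can only decrease afterwards. By Eq. (13), the homogeneous fields then satisfy

$$|\Delta_0^2-\chi^2|<\Delta_0^2,\qquad|\lambda H^c\bar H^c-P|<\beta\Delta_0^2\tag{20}$$

at all later times.

The first inequality forbids ${\rm Re}\,\chi=0$, so only the vacuum $\chi=+\Delta_0$ can be reached. It also gives $|\chi|<\sqrt2\Delta_0$. The second, with Eq. (5), then keeps $H^c$ away from zero. Thus $G_{\rm PS}$ stays broken and the trajectory never bifurcates, so the transition produces neither monopoles nor a network of walls. This argument concerns the homogeneous tree-level evolution. It does not cover local excursions during preheating, of the kind studied in Ref. [23].

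### 5.2. Inflationary Observables

We work at first order in slow roll, where

$$N_*=\int_\Delta^{\sigma_*}\frac{d\sigma}{U'},\qquad n_s=1+2U''_*,\qquad A_s=\frac{V_0}{12\pi^2U_*'^2},\qquad r=8U_*'^2.\tag{21}$$

A star refers to horizon exit of the scale $0.05\ {\rm Mpc}^{-1}$. We have dropped a term $3U_*'^2\sim10^{-9}$ from $n_s$. Extending the integral from the end of slow roll down to $\sigma=\Delta$ changes $N_*$ by less than one. This and the higher slow-roll orders affect $n_s$ at order $\ln N_*/N_*^2$, or about $10^{-3}$.

For matter-like oscillations followed by reheating at temperature $T_r$, the standard matching [24] gives

$$N_*\simeq61.4+\tfrac16\ln V_0+\tfrac13\ln T_r.\tag{22}$$

We will find $V_0\sim10^{-16}$, so $46\lesssim N_*\lesssim49$ for $T_r=10^7$–$10^{10}$ GeV.

The number of e-foldings generated by the classical slope alone is

$$\mathcal N(\sigma)=\int_\Delta^\sigma\frac{d\sigma}s=\frac{\Delta^2}{4\epsilon^2}I(u),\qquad I(u)=\int_0^u\frac{t^2dt}{1+t}=\frac{u^2}2-u+\ln(1+u).\tag{23}$$

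Combining this with Eq. (19), we get

$$-2s'=\frac{p(u)}{\mathcal N},\qquad p(u)=\frac{(3u+4)I(u)}{u^3}.\tag{24}$$

To bound $p$, write $p=I/J$ with $J=u^3/(3u+4)$. Both $I$ and $J$ vanish at $u=0$, and

$$\frac{dI/du}{dJ/du}=\frac{(3u+4)^2}{6(u+1)(u+2)}=\frac43+\frac{u^2}{6(u+1)(u+2)}.\tag{25}$$

The last fraction lies between $0$ and $1/6$. Multiplying by $dJ/du>0$ and integrating gives $4/3<p<3/2$. At the classical level, therefore,

$$1-\frac3{2N_*}<n_s<1-\frac4{3N_*},\tag{26}$$

whatever the values of $\kappa$, $\epsilon$, $\Delta$ and $v_0$. For $N_*=48$, this is $0.9687<n_s<0.9723$. The lower end, approached for $u_*\gg1$, is the value found in Ref. [16]. The upper end is approached near the critical point.

### 5.3. Radiative and Supergravity Corrections

The inflaton is a gauge singlet, so there are no gauge contributions at one loop. Up to terms suppressed by $(\beta\sigma/\lambda v)^2$, only the $\chi$ multiplet contributes to the Coleman-Weinberg slope. Its two real scalars have masses squared $2\kappa^2\Delta^2(x^2\pm1)$, and its Majorana fermion has $2\kappa^2\Delta^2x^2$. As in Ref. [25], differentiating ${\rm Str}\,M^4\ln M^2/64\pi^2$ adds to $U'$ the term

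$$\delta_{\rm L}=\frac{\kappa^2x}{4\pi^2\Delta}\sum_\pm(x^2\pm1)\ln(1\pm x^{-2})=\frac{\kappa^2}{4\pi^2\Delta}\sum_{k\ge1}\frac{x^{3-4k}}{k(2k-1)}.\tag{27}$$

For SUGRA we take a canonical Kähler potential. Eliminating the heavy fields leaves $K=|X|^2+|\phi_0+\chi|^2+2|P(\chi)|/\lambda$. A Kähler transformation moves the part of $K$ linear in $\chi$ into a factor $e^{a\chi}$ in $W$, with $a=O(M_{\rm GUT})$. We expand about the stationary point of $(\Delta_0^2-\chi^2)e^{a\chi}$. This reproduces the quadratic part of Eq. (16), with relative changes of order $M_{\rm GUT}^2\sim10^{-4}$ in its coefficients.

On the path we have $W\simeq\sqrt{V_0}\,(X-\epsilon\Delta)$. The remaining part of the SUGRA potential is

$$e^{|X|^2}\left(|W_X+X^*W|^2-3|W|^2\right)=V_0\left(1+4\epsilon\Delta\,{\rm Re}X+\tfrac12|X|^4+\cdots\right).\tag{28}$$

The inflaton mass term cancels as usual [26]. The linear term comes from the constant in $W$ (cf. Ref. [27]), which we have already fixed. The full slope is thus

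$$U'=s+\delta_1+\delta_{\rm L}+\delta_4,\qquad\delta_1=2\sqrt2\epsilon\Delta,\qquad\delta_4=\sigma^3/2.\tag{29}$$

Every term is positive, so the path has no local minimum or hilltop. We define $\rho_i=\delta_i/s$ and $\rho=\rho_1+\rho_{\rm L}+\rho_4$. From Eqs. (18) and (28),

$$\partial_\theta^2U\big|_{\theta=0}=\sigma s\left(\frac{2u}{u+2}-\rho_1\right),\tag{30}$$

so the phase remains stable for $\rho_1<2u/(u+2)$.

We now bound the effect of the corrections without expanding in $\rho$. Since $4k-3\le k(2k-1)$ for integer $k\ge1$, the series in Eq. (27) gives

$$0<-\frac{\sigma\delta_{\rm L}'}{\delta_{\rm L}}\le\frac{x^4}{x^4-1}=\frac{(u+1)^2}{u(u+2)}.$$

We also have $-\sigma s'/s=(3u+4)/u$. Hence

$$0<q\equiv\frac{\delta_{\rm L}'/\delta_{\rm L}}{s'/s}\le\frac{(u+1)^2}{(u+2)(3u+4)}<\frac13.\tag{31}$$

Next, regard the $\rho_i$ as functions of $\mathcal N$. From $d\sigma/d\mathcal N=s$ and Eq. (24), we have $d\ln s/d\ln\mathcal N=-p/2$. It follows that

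$$\frac{d\ln\rho_1}{d\ln\mathcal N}=\frac p2\in\left(\frac23,\frac34\right),\quad\frac{d\ln\rho_{\rm L}}{d\ln\mathcal N}=\frac p2(1-q)\in\left(\frac49,\frac34\right),\quad\frac{d\ln\rho_4}{d\ln\mathcal N}>\frac23.\tag{32}$$

In particular, $\rho\le\rho_*$ after horizon exit.

A positive function whose logarithmic derivative exceeds $\gamma$ lies below its final value times $(\mathcal N/\mathcal N_*)^\gamma$. Its mean over $0<\mathcal N<\mathcal N_*$ is then at most its final value divided by $1+\gamma$. The reverse holds if the logarithmic derivative is below $\gamma$. So the mean $\bar\rho$ of $\rho$ obeys

$$\tfrac47(\rho_{1*}+\rho_{{\rm L}*})\le\bar\rho\le\tfrac35(\rho_{1*}+\rho_{4*})+\tfrac9{13}\rho_{{\rm L}*}<0.7\rho_*.\tag{33}$$

The true number of e-foldings is $N_*=\int_0^{\mathcal N_*}d\mathcal N/(1+\rho)$. Jensen's inequality bounds it from below, and $1/(1+\rho)\le1-\rho/(1+\rho_*)$ bounds it from above:

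$$\frac{\mathcal N_*}{1+\bar\rho}\le N_*\le\mathcal N_*\left(1-\frac{\bar\rho}{1+\rho_*}\right).\tag{34}$$

Finally, differentiating Eq. (29) gives

$$1-n_s=\frac{p_*}{\mathcal N_*}(1+q_*\rho_{{\rm L}*})-3\sigma_*^2.\tag{35}$$

By Eqs. (33) and (34), $1/\mathcal N_*>1/[N_*(1+0.7\rho_*)]$. If $\rho_*\le5/7$, they also give $1/\mathcal N_*\le(1-\rho_{{\rm L}*}/3)/N_*$. By Eq. (31), the factor $1-\rho_{{\rm L}*}/3$ more than compensates $1+q_*\rho_{{\rm L}*}$. Using $4/3<p_*<3/2$, we arrive at our main result:

$$\boxed{\,1-\frac3{2N_*}<n_s<1-\frac4{3N_*(1+0.7\rho_*)}+3\sigma_*^2\qquad\text{for }\rho_*\le\frac57.\,}\tag{36}$$

For $\rho_*\le0.3$, $\sigma_*\le0.01$ and $46\le N_*\le49$, this implies

$$0.967<n_s<0.978.\tag{37}$$

The whole interval lies within two standard deviations of the more precise value in Eq. (2).

Gravity-mediated SUSY breaking adds $(A-2)m_{3/2}\sqrt{V_0}\,X+{\rm h.c.}$ to $V$ [13,27], where $Am_{3/2}$ is the universal trilinear coupling. For a real coefficient, this only rescales $\delta_1$ by

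$$1\pm\frac{|A-2|m_{3/2}}{m_c},\qquad m_c=2\epsilon\kappa\Delta^3.\tag{38}$$

Our derivation used only that $\delta_1$ is a non-negative constant. Eq. (36) therefore still holds for $|A-2|m_{3/2}\le m_c$, with the rescaled $\delta_1$ included in $\rho_*$.

## 6. The Allowed Parameter Space

It remains to show that $\rho_*\le0.3$ is compatible with the measured amplitude $A_s\simeq2.1\times10^{-9}$. We choose $\Delta$, $\epsilon$ and $u_*$. The amplitude then fixes $\kappa$ through

$$\kappa\Delta^2=2\pi\sqrt{3A_s}\,(s+\delta_1+\delta_{\rm L}+\delta_4)_*.\tag{39}$$

This equation is quadratic in $\kappa$, and we take its smaller root. Table 2 lists three solutions. Each entry follows by substitution in the closed formulas above, with the range of $N_*$ given by Eqs. (33) and (34).

**Table 2.** Three examples in units $m_{\rm P}=1$, with soft terms omitted.

| | A | B | C |
|---|---|---|---|
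| $\Delta/10^{-3}$ | 4 | 4.5 | 7 |
| $\epsilon/10^{-4}$ | 1.2 | 3.15 | 2.1 |
| $u_*$ | 1 | 2 | 1 |
| $\kappa/10^{-4}$ | 3.84 | 6.05 | 2.30 |
| $\sigma_*/10^{-3}$ | 5.66 | 7.79 | 9.90 |
| $s_*/10^{-5}$ | 1.018 | 1.910 | 1.782 |
| $\rho_{1*}$ | 0.133 | 0.210 | 0.233 |
| $\rho_{{\rm L}*}$ | 0.068 | 0.064 | 0.008 |
| $\rho_{4*}$ | 0.009 | 0.012 | 0.027 |
| $\mathcal N_*$ | 53.65 | 56.05 | 53.65 |
| $N_*$ | 47.3–48.6 | 47.6–49.3 | 46.1–47.9 |
| $n_s$ | 0.9746 | 0.9753 | 0.9751 |
| $r/10^{-9}$ | 1.2 | 4.8 | 4.1 |
| $m_c$ (TeV) | 14 | 85 | 81 |

These examples show the following:

- The index is $n_s\simeq0.975$ in all three cases, although $\epsilon$ and $\kappa$ vary by more than a factor of two. It is within one standard deviation of both values in Eq. (2), and about two above the CMB-only value. The running is $-2U'U'''\simeq-6\times10^{-4}$.
- At fixed $u_*$, $N_*$ and $A_s$, we have approximately $\rho_1\propto\Delta$ and $\rho_{\rm L}\propto\Delta^{-4}$. For $u_*\sim1$, the classical slope thus dominates when $\Delta\sim10^{16}$ GeV, the natural size of a mass in Eq. (4). The R-breaking scale is $\mu_R\simeq(2\text{–}5)\times10^{12}$ GeV for $Z\simeq1$.
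- The inflaton satisfies $\sigma_*\lesssim2.4\times10^{16}$ GeV, compared with $1.6\times10^{18}$ GeV in Ref. [1]. This is why a canonical Kähler potential suffices.
- The scale $v_0$ does not enter Eq. (39), so it can be set by gauge coupling unification.
- The phase is stable by Eq. (30), and soft terms of several TeV are harmless. In cases B and C, $|A-2|m_{3/2}\le15$ TeV changes $\rho_{1*}$ by less than $0.05$ and $n_s$ by less than $10^{-3}$ at fixed $N_*$.

## 7. Conclusions

One sextet and two singlets, added to the minimal SUSY Pati-Salam model, give both Yukawa quasi-unification and renormalizable shifted hybrid inflation, with no gauge Landau pole below the Planck scale. The model predicts $h_t=h_\tau>h_b$. This meets published CMSSM regions for which a five-parameter condition had been introduced. A single soft R-breaking term selects the vacuum and drives inflation. When its slope dominates, $n_s$ is confined to the interval in Eq. (36), which includes the one-loop and leading SUGRA corrections. Our examples give $n_s\simeq0.975$ with $G_{\rm PS}$ broken at $M_{\rm GUT}$.

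We have assumed a small initial phase of the inflaton and a canonical Kähler potential. As in other F-term models, a term $|X|^4/4$ in the latter would need a coefficient below about $10^{-3}$. We have treated $T_r$ as a parameter and have not analyzed reheating, gravitino production or the cosmology of the PQ sector. Whether Eq. (10) satisfies all present flavor and dark matter limits requires a new numerical scan.
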